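# Exact limits of many-sorted theory combination, from finitely many axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite set of universal axioms, with quantifier-free satisfiability in NP, whose combination with a theory T is decidable exactly when T is decidable and strongly polite. The same axioms characterize the theories whose combination with every NP theory stays in NP. We give a finitely axiomatized polite theory that can be combined only with stably infinite theories. We also determine which theories combine with all theories over finite signatures on the shared sorts, and prove that gentle combination is sharp in many-sorted logic.

## 1. Introduction

Fix a finite nonempty set S of *shared sorts*. A theory is a set of sentences over a countable many-sorted signature containing the sorts S. Its other sorts are *private*. The combination T⊕T′ is the union of T and T′, renamed so that they share only the sorts S and equality.

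A theory is *decidable*, or *in NP*, if its quantifier-free satisfiability problem is. Two theories are *combinable* if their combination is decidable. Properties such as politeness are always taken with respect to S.

### Previous results

Two decidable stably infinite theories are combinable [7]. A decidable theory that is shiny [11] or strongly polite [6] is combinable with every decidable theory. These two properties coincide for decidable many-sorted theories [3]. Gentleness gives a further combination method [4].

Bonacina et al. [2] found two decidable theories that are not combinable. Toledo, Przybocki and Zohar [13] showed that one of the two can be polite, refuting a claim of [10]. They proved seven limitation theorems, one for each hypothesis of the methods above. Their examples have infinitely many axioms, and their polite theory is defined from a noncomputable function.

The strongest results I know are those of Przybocki, Toledo and Zohar [8]. For **one-sorted** decidable theories they prove the following.

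- Only shiny theories are combinable with all decidable theories, and a single test theory detects this.
- Only stably infinite theories are combinable with all decidable stably infinite theories, or with all decidable polite theories.
- The gentle theories and the theories with computable finite spectra are each the largest class combinable with the other.

The single test theory of [8] necessarily has an infinite signature, by Theorem 3(b) below. The sequels [14, 15] are also one-sorted. Both [8] and [14] leave the many-sorted case, for which politeness was introduced, to future work.

### New results

The terms *NP-shiny*, *almost shiny* and *box-decidable* are defined in Section 2.

**Theorem 1.** There is a theory U in NP, with one private sort and 9 + 6|S| universal axioms, such that the following hold for every theory T.

(a) These are equivalent:

1. T⊕U is decidable.
2. T is combinable with every decidable theory.
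3. T is decidable and shiny (equivalently, decidable and strongly polite).

(b) These are equivalent:

1. T⊕U is in NP.
2. T⊕T′ is in NP for every T′ in NP.
3. T is NP-shiny.

Part (b) needs no complexity-theoretic assumption.

**Theorem 2.** There is a polite theory P in NP, with one private sort and 9 + |S| universal axioms, such that T⊕P is decidable if and only if T is decidable and stably infinite.

**Theorem 3.**

(a) There is a finite universal theory V in NP, with no private sort, such that Theorem 1 holds with V in place of U for every smooth T. In particular, T⊕V is undecidable for every polite T that is not strongly polite.

(b) A theory is combinable with every decidable theory that has a finite signature and no private sort if and only if it is almost shiny.

The theory saying that every shared sort is a singleton is almost shiny but not stably infinite. So, over a finite signature, the private sort in Theorems 1 and 2 is unavoidable.

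**Theorem 4.** In many-sorted logic, a theory is combinable with all gentle theories if and only if it is box-decidable. It is combinable with all box-decidable theories if and only if it is gentle.

**Corollary 5.** There are two one-sorted finite universal theories in NP whose combination is undecidable. If a private sort is allowed, all seven limitation theorems of [13] hold with finite universal theories in NP.

Thus the three sharpness results of [8] listed above extend to many sorts, the first two with a single finite set of axioms as the test. To my knowledge, Theorem 1(b), Theorem 3 and Corollary 5 are new even for one shared sort.

The main difficulty is to keep a finite universal theory decidable while it simulates arbitrary computations, since quantifier-free formulas can inspect the simulation. Section 3 solves this.

## 2. Preliminaries

Formulas are quantifier-free unless they are axioms. Formulas of different theories are given disjoint variables before they are conjoined. Symbols are coded so that syntax can be checked in polynomial time.

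### Spectra and boxes

Let Ω = {1, 2, …, ∞}^S, ordered coordinatewise. The *size* of a structure is the point of Ω listing the cardinalities of its shared sorts, with every infinite cardinality recorded as ∞. The *spectrum* Spec_T(φ) is the set of sizes of models of T satisfying φ.

A point is *finite* if all its coordinates are. We write e_σ for the unit vector of sort σ, and ↑G for the upward closure of G. For finite m, the formula d_m says that m_σ fresh variables of each sort σ are distinct. Hence Spec(φ ∧ d_m) = Spec(φ) ∩ ↑m.

A *box* is a product B = ∏ I_σ, where each I_σ is either {a_σ} (a *fixed* coordinate) or [a_σ, ∞] (a *free* coordinate), with a_σ finite. Its largest point is top(B). Boxes and finite points are written in unary.

Finite unions of boxes are effectively closed under Boolean operations, and boxes form a base for a topology on Ω. By the compactness theorem, **every spectrum is closed**.

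### Properties of theories

We recall the standard notions.

- T is *stably infinite* if every nonempty spectrum contains (∞, …, ∞).
- T is *smooth* if, whenever φ has a model, it has models with any prescribed coordinatewise larger cardinalities of the shared sorts. Its spectra are then upward closed.
- T is *stably finite* if every point of a spectrum lies above a finite point of that spectrum.
- T is *shiny* if it is smooth and stably finite, and the minimal points of a nonempty spectrum can be computed from the formula.
- T is *polite* if it is smooth and has a computable *witness* map wit with two properties. First, φ is T-equivalent to wit(φ) with its new variables existentially quantified. Second, if wit(φ) is satisfiable, it has a model in which its variables name all elements of the shared sorts.
- T is *strongly polite* if the second property also holds for wit(φ) ∧ δ, for every arrangement δ. An arrangement specifies all equalities and disequalities among finitely many variables of shared sorts.

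We also use the following notions.

- T is *gentle* if Spec_T(φ) can be computed from φ as a finite union of boxes. For one sort this is the usual notion.
- T is *box-decidable* if one can decide whether Spec_T(φ) meets a given box. For one sort this means decidable with computable finite spectra.
- For a set E of finite points, T is *E-shiny* if one can compute from φ finite sets H ⊆ E and G of finite points with Spec_T(φ) = H ∪ ↑G. The one-sorted notion is from [15].
- T is *almost shiny* if it is E-shiny for some finite E.
- T is *NP-shiny* if every Spec_T(φ) is the upward closure of points whose coordinates are bounded by a fixed polynomial in |φ|, and the relation "m ∈ Spec_T(φ)", for finite m, is in NP.

A theory is ∅-shiny exactly when it is decidable and shiny. Apart from Dickson's lemma, the only nontrivial point is smoothness at uncountable cardinals. This follows from [9, Theorem 3]: over a countable signature, a stably finite theory is smooth if finite shared sorts can always be enlarged to arbitrary larger finite sizes.

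### The combination lemma

The following is standard [4, 12].

**Lemma 6.** If φ and ψ have no common variables, then φ ∧ ψ is T⊕T′-satisfiable exactly when Spec_T(φ) meets Spec_T′(ψ). Satisfiability in T⊕T′ reduces to this intersection problem in nondeterministic polynomial time.

*Proof.* Given a mixed formula, guess truth values of its atoms that make it true. Name subterms by fresh variables, and divide the resulting literals between the two signatures. Guess an arrangement of the common variables and add it to both halves.

A joint model gives the two halves models of equal size. Conversely, if they have models of equal size, we may take these to be countable. The arrangement gives partial bijections between their shared sorts. Extend these to bijections and glue the models along them. The same gluing proves the first statement. ∎

A spectrum Spec_T′(ψ) meets ↑G exactly when ψ ∧ d_m is satisfiable for some m ∈ G. This proves 3 ⇒ 2 in Theorem 1(a). For 3 ⇒ 2 in part (b), guess a polynomially bounded m, and verify both that m ∈ Spec_T(φ) and that ψ ∧ d_m is satisfiable.

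## 3. The core theory W

The one-sorted theory W has unary functions s and p, and the predicates shown below. Its axioms are the universal closures of the following formulas.

- (W1) p(s(x)) = x ∧ s(p(x)) = x
- (W2) D(x,x)
- (W3) C(x) ∧ C(y) → D(x,y)
- (W4) ¬C(x) ∧ ¬C(y) ∧ D(s(x),s(y)) → D(x,y)
- (W5) C(x) ∧ C(y) ∧ D(s(x),s(y)) → x = y
- (W6) All(t) → A(x,y,t)
- (W7) Nand(t,u,v) → (A(x,y,t) ↔ ¬(A(x,y,u) ∧ A(x,y,v)))
- (W8) Right(t,u) ∧ ¬C(x) → (A(x,y,t) ↔ A(s(x),y,u))
- (W9) Up(t,u) ∧ ¬C(y) → (A(x,y,t) ↔ A(x,s(y),u))

W has models of every cardinality: let s and p be the identity, let D be total, and let all other predicates be empty.

The *graph* of a model has an edge x → s(x) whenever ¬C(x). Its components are directed cycles and finite or infinite directed paths. Its sinks are the elements of C, and its sources are the elements of s(C). Let f(x) be the distance from x forward to a sink, and b(x) the distance back to a source. Either may be ∞.

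Induction using (W3) and (W4) gives

(1) if f(x) = f(y) < ∞, then D(x,y).

Moving back to the sources by (W4) and then applying (W5) gives

(2) if b(x) = b(y) < ∞ and x ≠ y, then ¬D(x,y).

Applying (1) and (2) to a pair of sources gives

(3) distinct components that are finite paths have distinct lengths.

So a large model must contain long walks. Axioms (W6)–(W9) let a formula impose a tiling problem on the product of two walks.

### Rules

A *rule* is an expression built from letters using nand and two unary operators, *right* and *up*. A valuation assigns a subset of ℤ² to each letter. The expression *right* Ψ holds at (i,j) if Ψ holds at (i+1,j), and *up* Ψ holds at (i,j) if Ψ holds at (i,j+1). Let h(Φ) be the nesting depth of these two operators in Φ.

A rule is *solvable* if some valuation makes it true on all of ℤ². It is *n-solvable* if some valuation makes it true on {0, …, n−1}². By propositional compactness and translation invariance, a rule is solvable exactly when it is n-solvable for all n. Rules can express tiling by any given finite set of Wang tiles, so **solvability is undecidable** by Berger's theorem [1].

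Given Φ, take a variable t_Ψ for each subexpression Ψ. Let θ_Φ be the conjunction of All(t_Φ) with the atoms

Nand(t_{Ψ nand Ψ′}, t_Ψ, t_Ψ′), Right(t_{right Ψ}, t_Ψ), Up(t_{up Ψ}, t_Ψ),

one for each compound subexpression of Φ.

**Lemma 7.**

(a) If Φ is solvable, then θ_Φ holds in a countably infinite model of W in which C is empty.

(b) If Φ is not n-solvable, then every model of W satisfying θ_Φ has at most (n + h(Φ))² elements, and its predicate C is nonempty.

*Proof.* (a) Use ℤ with s(i) = i+1, C empty and D total. Give the variables t_Ψ distinct values. Let All, Nand, Right and Up hold only where θ_Φ requires. Let A(i,j,t_Ψ) be the truth value of Ψ at (i,j) in a solution, and let A be false elsewhere.

(b) Put h = h(Φ). Suppose the graph has a walk x_0 → ⋯ → x_{n+h−1}, possibly with repeated vertices. Make a letter λ true at (i,j) when A(x_i,x_j,t_λ) holds. By induction on Ψ, using (W7)–(W9),

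Ψ holds at (i,j) ⇔ A(x_i,x_j,t_Ψ), for 0 ≤ i, j < n + h − h(Ψ).

By (W6), Φ is then n-solvable, a contradiction.

Hence every component is a path with fewer than n + h vertices. In particular there is a sink. By (3), there are at most (n+h)² vertices in total. ∎

### Small models

Although W can express tiling problems, every satisfiable formula has a small model. We cut the paths of a given model at generic positions and then repair D.

**Lemma 8.** Let M be a model of W, and let X ⊆ M have k ≥ 1 elements. There is a model N of W, with X ⊆ N ⊆ M as sets and |N| ≤ 5k³, such that:

- all predicates of N and M agree on X;
- N preserves every equation s(x) = y or p(x) = y that holds in M with x, y ∈ X.

*Proof.* **Choosing the domain.** Put R = 2k². Let N₀ be the set of vertices within undirected distance R of X. Then |N₀| ≤ k(2R+1) ≤ 5k³. The graph induced on N₀ has at most k components. Each meets X and is a cycle or a finite path.

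Call the last vertex of such a path *artificial* if it is not a sink of M. Call the first vertex artificial if it is not a source of M. The next vertex of M beyond an artificial end lies outside N₀. Hence every vertex of X on that path is at distance at least R from that end.

At each artificial end, independently delete j vertices, with j uniform in {0, …, R−1}. Let N be what remains, with the induced graph and its distance functions f_N and b_N. Then X ⊆ N, and no end obtained from an artificial end is in X.

Consider the following bad events.

- Distinct x, y ∈ X lie on paths, at least one of which had an artificial last vertex, and f_N(x) = f_N(y).
- Distinct x, y ∈ X lie on paths, at least one of which had an artificial first vertex, and b_N(x) = b_N(y).
- Two different paths, at least one of which had an artificial end, now have equal lengths.

The first two events are impossible if x and y are on the same path. In every other case, fix all choices except the one at a relevant artificial end. At most one of its R values causes the event. There are at most 3k(k−1)/2 < R events, so some choice avoids them all. Fix such a choice.

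A path with no artificial end is a component of M. By (3) and our choice, all paths of N therefore have distinct lengths. Moreover, for distinct x, y ∈ X,

(4) f_N(x) = f_N(y) < ∞ implies f_M(x) = f_M(y) < ∞, and likewise for b.

**Defining C, s and p.** Let C^N be the set of sinks of the induced graph. It agrees with C^M on X.

Extend the partial injection s^M ∩ (N×N) to a permutation s^N of the finite set N, and let p^N be its inverse. This gives (W1) and preserves the required equations. The graph of the new structure is exactly the induced graph, and s^N maps its sinks bijectively to its sources.

**Defining D.** Let D^N(x,y) be

1. true, if x = y or f_N(x) = f_N(y) < ∞;
2. false, if x ≠ y and b_N(x) = b_N(y) < ∞;
3. equal to D^M(x,y) otherwise.

Cases 1 and 2 are disjoint because the paths have distinct lengths. By (1), (2), (4) and (W2), D^N agrees with D^M on X.

Case 1 gives (W2) and (W3), and case 2 gives (W5). If x → x′ and y → y′ are edges of N, then (x,y) and (x′,y′) fall under the same case. So (W4) is immediate in cases 1 and 2, and is inherited from M in case 3.

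Finally, restrict the remaining predicates from M. Every edge of N is an edge of M, so (W6)–(W9) hold. ∎

Take X to be the set of values of all subterms of a formula true in M. Then the formula remains true in N. We can guess N and check the nine axioms in polynomial time, so **W is in NP**.

## 4. The theories P, U and V

For each σ ∈ S, take a nullary predicate F_σ and predicates Q_σ, First_σ, Next_σ, Last_σ and L_σ on the sort σ. The theory Bd has the following axioms for each σ, with subscripts omitted.

- (B1) First(t) ∧ L(x,t) → x = t
- (B2) Next(u,t) ∧ L(x,t) → x = t ∨ L(x,u)
- (B3) Last(t) → L(x,t) ∨ Q(x)
- (B4) Q(x) ∧ Q(y) → F ∧ x = y

Let ν be a private sort, with functions g_σ : ν → σ and ι_σ : σ → ν. Write W[τ] for a copy of W on the sort τ. We use two further axioms for each σ ∈ S, where C belongs to W[ν].

- (G) F_σ ∧ C(v) → Q_σ(g_σ(v))
- (I) ι_σ(x) = ι_σ(y) → x = y ∨ F_σ

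Each of the following theories has only the symbols that occur in its axioms:

- **P** consists of W[ν] and (G).
- **U** consists of P, Bd and (I).
- **V** consists of Bd and W[σ] for every σ ∈ S.

**Lemma 9.** P, U and V are in NP, and P is polite.

*Proof.* It suffices for NP to find models of polynomial size. Let φ hold in a model M. We may assume that φ contains a variable of every sort. Let k be its number of subterms.

For V, apply Lemma 8 in each sort and restrict the predicates of Bd. The axioms of Bd survive, because they are universal and contain no function symbols.

For P and U, let X_σ be the set of values of the subterms of sort σ. Let X consist of the values of the subterms of sort ν, together, in the case of U, with the sets ι_σ(X_σ). Then |X| ≤ k. Interpret ν by the model that Lemma 8 gives for X.

If F_σ is false, interpret σ by X_σ. If F_σ is true, interpret it by X_σ ∪ {q_σ}, where q_σ is an element of Q_σ in M if there is one. Otherwise q_σ is a new element: it satisfies Q_σ, and all other predicates are false on tuples containing it. On old elements, keep the predicates of M. In the case of U, axioms (B1)–(B4) still hold, including their instances that involve a new element.

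Keep g_σ(v) when v ∈ X and g_σ(v) ∈ X_σ. Set its other values to q_σ if F_σ is true, and arbitrarily otherwise. Then (G) holds. In the case of U, keep ι_σ on X_σ and extend it arbitrarily. Then (I) holds, because an extension is needed only when F_σ is true.

The resulting model satisfies φ. Its sort ν has at most 5k³ elements, and each shared sort has at most k+1.

P is smooth, because elements can be added freely to its shared sorts. For a witness, conjoin w = w to φ for k+1 fresh variables w of each shared sort. These variables can name all shared elements of the small model. ∎

### Prescribing sizes

Let κ_{σ,n} say that the variables t_1, …, t_n of sort σ are distinct, lie outside Q_σ, and satisfy

First(t_1) ∧ Next(t_1,t_2) ∧ ⋯ ∧ Next(t_{n−1},t_n) ∧ Last(t_n).

By (B3), repeated use of (B2), and (B1), this forces the t_i to be exactly the elements outside Q_σ.

Conversely, Bd and κ_{σ,n} can be satisfied on {t_1, …, t_n} with Q_σ empty and with either value of F_σ. Let L(t_i,t_j) mean i ≤ j, and let First, Next and Last hold only as listed.

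Call a theory a *probe* if, from a box B and a rule Φ, one can construct in polynomial time formulas β_B and β_{B,Φ} with these properties:

- (P1) Spec(β_B) = B.
- (P2) Spec(β_{B,Φ}) ⊆ B. If Φ is solvable, this spectrum contains top(B). If Φ is not n-solvable, all free coordinates of its points are at most (n + h(Φ))².

**Lemma 10.** U and V are probes.

*Proof.* Let a be the least point of B. Let β_B be the conjunction of d_a, all the literals ¬F_σ, and κ_{σ,a_σ} for each fixed σ. By (B4), every Q_σ is empty in its models, so their sizes lie in B.

Every point of B occurs as a size. On free sorts, leave the predicates of Bd empty. For V, recall that W has models of every cardinality. For U, take a countably infinite model of W[ν] with C empty, and inject the shared sorts into it.

For V, let β_{B,Φ} be β_B together with a copy of θ_Φ on each free sort. For U, let it be β_B ∧ θ_Φ, with θ_Φ on ν; here (I) bounds every shared sort by the cardinality of ν. In both cases Lemma 7 gives (P2). ∎

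For a finite point a and a sort σ, define

γ_{a,σ} = F_σ ∧ ⋀_{τ≠σ} ¬F_τ ∧ ⋀_{τ∈S} κ_{τ,a_τ}.

By the discussion of κ and by (B4):

(5) A model of Bd satisfying γ_{a,σ} has size a if Q_σ is empty, and size a + e_σ otherwise. The first case can be realized.

## 5. Decidability

Call a finite point a *exceptional* for T if, for some φ and σ, the spectrum Spec_T(φ) contains a but not a + e_σ.

**Lemma 11.** Suppose T is combinable with a probe. Then:

(a) T is box-decidable.

(b) Every spectrum of T is the closure of its finite points.

(c) If all exceptional points lie in a finite downward closed set E of finite points, then T is E-shiny.

*Proof.* (a) Test the satisfiability of φ ∧ β_B.

(b) Let a ∈ Spec_T(φ). The boxes B with top(B) = a form a neighbourhood base at a. Suppose one of them contains no finite point of Spec_T(φ). By (P2), φ ∧ β_{B,Φ} is then satisfiable exactly when Φ is solvable. This contradicts decidability.

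(c) The set of finite points of Spec_T(φ) outside E is closed under adding any e_σ. By Dickson's lemma it has a finite set G of minimal points. By (b),

Spec_T(φ) = H ∪ ↑G, where H = Spec_T(φ) ∩ E.

We compute such a representation by a search in the style of Valk and Jantzen [16]. Compute H using (a). Enumerate the finite sets G′ of finite points of Spec_T(φ) ∖ E. Each satisfies H ∪ ↑G′ ⊆ Spec_T(φ). The complement of H ∪ ↑G′ is a finite union of boxes, so (a) decides whether equality holds. The search stops, at the latest when G′ = G. ∎

**Proof of Theorem 1(a).** We have already shown 3 ⇒ 2, and Lemma 9 gives 2 ⇒ 1. Suppose T⊕U is decidable, and suppose a is exceptional, as witnessed by φ and σ. Consider

φ ∧ γ_{a,σ} ∧ θ_Φ.

If Φ is solvable, Lemma 7(a) and (5) give a model of U satisfying γ_{a,σ} ∧ θ_Φ, with C empty and of size a. So the displayed formula is satisfiable.

If Φ is not solvable, then C is nonempty in every model of θ_Φ. Axiom (G) then makes Q_σ nonempty, and (5) forces the size a + e_σ. So the displayed formula is unsatisfiable.

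This would decide solvability. Hence there are no exceptional points, and T is ∅-shiny by Lemma 11(c). The equivalence with strong politeness is [3]. ∎

**Proof of Theorem 3(a), for decidability.** A smooth theory has no exceptional points. Apply Lemma 11(c) to the probe V, with E = ∅. The other implications are as before. ∎

**Proof of Theorem 2.** If T is decidable and stably infinite, then a spectrum of T meets a spectrum of P exactly when both are nonempty. So T⊕P is decidable.

Conversely, suppose T⊕P is decidable. Then T is decidable, because P has models of every size. Suppose some nonempty Spec_T(φ) omits (∞, …, ∞). It meets ↑(1, …, 1). Being closed, it misses ↑m for some finite m. Increasing one coordinate at a time, we find a finite m and a sort σ such that it meets ↑m but misses ↑(m + e_σ).

Let ψ_Φ be θ_Φ ∧ F_σ ∧ d_m, together with ¬Q_σ(x) for the m_σ variables x of sort σ used in d_m.

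If Φ is solvable, Lemma 7(a) gives Spec_P(ψ_Φ) = ↑m. Otherwise Lemma 7(b) and (G) force an additional element in Q_σ, so Spec_P(ψ_Φ) ⊆ ↑(m + e_σ). Thus φ ∧ ψ_Φ is satisfiable exactly when Φ is solvable, a contradiction. ∎

**Proof of Theorem 3(b).** Let T be E-shiny with E finite. Let T′ be decidable, with a finite signature and no private sort. Up to isomorphism, T′ has finitely many models with size in E, and we can build their list into an algorithm. To decide whether Spec_T′(ψ) meets H ∪ ↑G, use this list for H and the formulas ψ ∧ d_m for m ∈ G.

Conversely, suppose T is combinable with all such theories T′. Then T is combinable with V, so Lemma 11 applies. It suffices to show that there are finitely many exceptional points, since their downward closure is then finite.

Suppose there are infinitely many. By box-decidability, we can compute a sequence of distinct exceptional points a_j with witnesses φ_j and σ_j. Fix an undecidable set J ⊆ ℕ. Let T′ consist of Bd and the sentences

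F_{σ_j} ∧ "the size is a_j" → ∃x Q_{σ_j}(x), for j ∈ J.

This theory has a finite signature and no private sort.

Every model of Bd extends to a model of T′. Whenever F_σ is true and Q_σ is empty, add a new element q_σ as in Lemma 9. So T′ and Bd have the same satisfiable formulas. Since Bd is finite, universal and has no function symbols, it is decidable, and hence so is T′.

By (5) and the distinctness of the a_j, the formula φ_j ∧ γ_{a_j,σ_j} is T⊕T′-satisfiable exactly when j ∉ J. This is a contradiction. ∎

**Proof of Corollary 5.** Let S have one sort. Let Succ say that a unary function is injective and omits a constant 0 from its range. This theory is in NP, since any finite partial injection omitting 0 extends to a model.

All models of Succ are infinite. So it is smooth and stably infinite, and its minimal model function is constantly ℵ₀. By Lemma 7, θ_Φ is W⊕Succ-satisfiable exactly when Φ is solvable. This proves the first claim. It also gives the limitation theorems for Nelson–Oppen combination and for shininess without the finite model property.

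Now let Triv = {∀x∀y x = y}. It is in NP, is gentle, has a strong witness, and has the finite model property and a computable minimal model function. The theory P is polite and has the finite model property. By Theorem 2, P⊕Triv is undecidable. This gives the remaining five cases:

- gentleness of one theory alone;
- strong politeness without smoothness, or without a strong witness;
- shininess without smoothness, or without a computable minimal model function. ∎

## 6. Preservation of NP

We need a periodic form of the Cook–Levin tableau.

**Lemma 12.** From a nondeterministic one-tape machine Z, a word w and ℓ ≥ 1 in unary, one can construct in polynomial time a rule Φ(Z,w,ℓ) with h ≤ 2 that has the following properties whenever |w| < 2^ℓ.

- If Z accepts w in fewer than 2^ℓ steps, the rule is solvable.
- If Z does not accept w, the rule is not 2^{ℓ+1}-solvable.

*Proof.* Put K = 2^ℓ. We use a one-way infinite tape and let accepting configurations repeat.

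Take 2ℓ letters for the bits of two counters, *col* and *row*. The rule says that a step right increments *col* modulo K and preserves *row*. A step up increments *row* modulo K and preserves *col*. This divides the plane into K×K blocks.

Further letters record a tape symbol in each cell, and whether the head is there. A cell with the head also records the state and an applicable transition. We require the following.

- The cells with *row* = 0 spell the initial configuration on w, with the head at *col* = 0.
- In a cell with *row* > 0, the symbol, the presence of the head and the state are those determined by the three cells beneath it. Cells across a block boundary are ignored.
- A head with *row* = K−1 is in an accepting state.

These are Boolean conditions of polynomial size on the offsets (0,0), (1,0), (2,0), (0,1) and (1,1).

An accepting run of fewer than K steps gives a solution when it is repeated in every block. Conversely, suppose the rule holds on {0, …, 2K−1}². This square contains a whole block together with the column to its left. That block records an accepting run; the head cannot leave it, since in row i it is in a column at most i. ∎

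**Proposition 13.** Suppose the spectra of T are upward closed, and the combination of T with some probe is in NP. Then T is NP-shiny.

*Proof.* The relation m ∈ Spec_T(φ) is in NP, by (P1) applied to the box {m}. It remains to bound the minimal points.

**Claim.** There is a polynomial q such that, whenever Spec_T(φ) meets a box B, it meets B in a point whose coordinates are at most q(n), where n = |φ| + |B|.

The idea is that a formula with only large models would let the NP procedure simulate much longer nondeterministic computations. We rule this out by adapting the Fortnow–Santhanam proof of the nondeterministic time hierarchy theorem [5].

Consider words w = ⟨Z′, φ, B, 1^ℓ, u⟩, where Z′ codes a machine and u is a bit string. Let Λ be the set of such words for which

φ ∧ β_{B,Φ(Z′,w,ℓ)}

is satisfiable in the combination. Then Λ is in NP. Choose a polynomial r and a polynomial-time predicate Ver such that w ∈ Λ exactly when Ver(w,y) holds for some bit string y of length r(|w|).

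With the first four components fixed, write w_u for the word with last component u. Put ρ = r(|w_ε|), where ε is the empty string. Define a nondeterministic machine Z as follows. On input w_u:

- if |u| < ρ, it guesses certificates for w_{u0} and w_{u1}, and accepts if both are valid;
- if |u| = ρ, it accepts exactly when Ver(w_ε,u) is false.

It rejects all other inputs. This is a single polynomial-time machine, independent of φ and B. From now on, let Z′ be its code.

There is a constant c such that, for all |u| ≤ ρ, both |w_u| and the running time of Z on w_u are less than (n+ℓ)^c. Choose the least ℓ ≥ 1 with 2^ℓ ≥ (n+ℓ)^c. Then 2^ℓ is bounded by a polynomial in n.

Suppose Spec_T(φ) meets B, but in no point whose free coordinates are all at most (2^{ℓ+1}+2)². By upward closure it contains top(B). For |u| ≤ ρ, Lemma 12 and (P2) give two cases.

- If Z accepts w_u, the two spectra share top(B), so w_u ∈ Λ.
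- If Z does not accept w_u, the two spectra are disjoint, so w_u ∉ Λ.

Hence, for |u| < ρ, the word w_u is in Λ exactly when both w_{u0} and w_{u1} are. For |u| = ρ, it is in Λ exactly when Ver(w_ε,u) is false. Therefore

w_ε ∈ Λ ⇔ Ver(w_ε,u) is false for all u ∈ {0,1}^ρ ⇔ w_ε ∉ Λ.

This contradiction bounds the free coordinates. The fixed coordinates are at most n, so the claim follows.

Now let a be a minimal point of Spec_T(φ). Order the sorts so that a_1 ≤ ⋯ ≤ a_{|S|}. Suppose that a_1, …, a_j have been bounded by a polynomial in |φ|, starting with j = 0.

Let B fix these j coordinates and let the others range over [1,∞]. The claim gives a point x ∈ Spec_T(φ) ∩ B with coordinates at most q(|φ|+|B|). If a_{j+1} exceeded this bound, x would lie strictly below a. So a_{j+1} is polynomially bounded too.

Since |S| is fixed, this bounds all minimal points by one polynomial. The order on Ω is well founded, so the spectrum is the upward closure of these points. ∎

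**Proof of Theorem 1(b) and the rest of Theorem 3(a).** Only 1 ⇒ 3 remains. If T⊕U is in NP, the spectra of T are upward closed by Theorem 1(a). In Theorem 3(a) they are upward closed by smoothness. In both cases Proposition 13 applies. ∎

## 7. Gentle combination

The test theories in this section have infinitely many nullary predicates, as in [8, 13].

Given closed sets Y_1, Y_2, … ⊆ Ω, define a theory Θ(Y) with sorts S and nullary predicates π_i. Its axioms say that at most one π_i holds, and that π_i excludes every box of sizes disjoint from Y_i. Then Spec(π_i) = Y_i. By splitting into cases over truth values and arrangements, we can write any spectrum of Θ(Y) effectively as a finite union of sets ↑m and Y_i ∩ ↑m.

**Proof of Theorem 4.** By Lemma 6, a gentle theory and a box-decidable theory are combinable.

If Y lists all boxes, then Θ(Y) is gentle, and hence also box-decidable. Any theory combinable with it is box-decidable. This proves the first equivalence.

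Now suppose T is combinable with all box-decidable theories. By the preceding paragraph, T is box-decidable. We use the following observation.

(6) Let z_1, z_2, … be points for which the coordinatewise minimum min(z_i,n) is computable from i and n. Then "z_i ∈ Spec_T(φ)" is decidable from i and φ.

Indeed, membership of z_i in a given box is decidable. So Θ(Y) with Y_i = {z_i} is box-decidable, and we can test φ ∧ π_i.

We compute Spec_T(φ) ∩ B as a finite union of boxes, uniformly in φ and B, by induction on the number of free coordinates of B. Taking B = Ω will prove gentleness. If there are no free coordinates, use box-decidability.

Otherwise let t = top(B), and let B_j be the set of points of B whose free coordinates are all at least j. The sets B ∖ B_j and B_j ∖ B_{j+1} are finite unions of boxes with fewer free coordinates, so we can compute the spectrum on them. It therefore suffices to find j such that B_j is disjoint from Spec_T(φ) or contained in it.

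*Both conditions are decidable.* The first is a box query. For the second, scan the sets B_k ∖ B_{k+1}, for k = j, j+1, …, until one is not contained in the spectrum. Its part outside the spectrum is a computed finite union of boxes; choose a finite point z there. If the scan never stops, put z = t.

If the scan has not stopped at any k < n, then min(z,n) = min(t,n). So (6) applies to the family of points z indexed by (φ,B,j). Finally, z ∈ Spec_T(φ) exactly when B_j ⊆ Spec_T(φ).

*A suitable j exists.* Otherwise every B_j meets the spectrum, so t belongs to it by closedness. Also no B_j is contained in it, so the scan computes a finite point y_j ∈ B_j outside the spectrum for every j.

Put z_i = y_j if the i-th Turing machine halts at step j ≥ 1, and z_i = t if it never halts. Simulating n steps determines min(z_i,n). Then (6) decides the halting problem, a contradiction. ∎

**Remark.** The private sort of U can be traded for an infinite signature. Index the predicates π_ψ by the formulas ψ of U, and put Y_ψ = Spec_U(ψ). Then Θ(Y) has no private sort. It is in NP: guess an arrangement with class counts m and the true predicate π_ψ, if any, and test ψ ∧ d_m in U. Our proofs use only the spectra of formulas of U, so Theorem 1 also holds with Θ(Y) in place of U. For one sort, this recovers the single-test theorem of [8] and adds its NP counterpart.
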